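\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bfseries Does a Smooth Symbol Determine a Feller Process? The Critical Index 3/2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
Let $\nu$ be an $\alpha$-stable L\'evy measure, restricted to the unit ball. We consider symbols
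$$
p(x,\xi)=-i\ell(x)^\top\xi+\tfrac12\,\xi^\top Q(x)\xi+\int\big(1-e^{i\xi^\top y}+i\xi^\top y\big)\,k(x,y)\,\nu(dy)
$$
whose coefficients are $C^\infty$ in $x$ with bounded derivatives. If $\alpha\leq 3/2$, every such function is the symbol of exactly one Feller process. No ellipticity, symmetry or sector condition is needed. For each $\alpha>3/2$ both existence and uniqueness fail: we construct a smooth symbol on $\R^3$ which belongs to no Feller process, and a smooth symbol on $\R^4$ which belongs to a continuum of them. For general L\'evy measures both phenomena occur already at Blumenthal--Getoor index one. Thus the classical theorem on degenerate diffusions with smooth coefficients does not extend to jump processes, and a linear non-local equation with $C^\infty$ coefficients can have several continuous viscosity solutions.

\medskip\noindent\emph{MSC 2020:} 60G53; 47G30; 60J76; 60H20; 35D40.

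\smallskip\noindent\emph{Keywords:} Feller process, symbol, pseudo-differential operator, martingale problem, operator core, viscosity solution
\end{abstract}

\section{Introduction}

Much of the behaviour of a Feller process can be read off from its symbol, see the monographs \cite{jacob,BSW}. The passage from the process to the symbol is well understood. This paper is about the opposite direction.

We start with some terminology. Let $C_\infty$ be the space of continuous functions on $\R^d$ which vanish at infinity. A \emph{Feller semigroup} is a strongly continuous semigroup of positivity preserving contractions on $C_\infty$, and a \emph{Feller process} is the associated Markov process. Suppose that the domain of the generator contains $C_c^\infty$. By Courr\`ege's theorem \cite{courrege}, the generator then acts on $C_c^\infty$ as a pseudo-differential operator $-p(x,D)$, where each $p(x,\cdot)$ has a L\'evy--Khintchine representation. We say that the process \emph{has the symbol} $p$.

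Schilling and Schnurr \cite{SS} showed how a continuous symbol is recovered from the small-time behaviour of the process. They also showed, by solving a stochastic differential equation (SDE), that $\psi(\Phi^\top\!(x)\xi)$ is the symbol of a Feller process if $\psi$ is a characteristic exponent and $\Phi$ is bounded and Lipschitz. In their introduction they raise the general question whether every function of L\'evy--Khintchine form comes from a process. Its companion is the question whether the symbol determines the process.

Some regularity in $x$ is necessary, as Peano's example $\dot x=\operatorname{sgn}(x)|x|^{1/2}$ shows. For diffusions, regularity is all one needs. A bounded $C^2_b$ diffusion matrix, however degenerate, and a bounded Lipschitz drift give a unique Feller process, see \cite{OR} and \cite[Sections 3.2 and 5.2]{SV}.

For jump processes the published results use further structure. Some assume ellipticity, for example Hoh \cite{hoh} and Bass and Tang \cite{BT}. Others assume that the jump kernel is a Lipschitz image of a fixed measure, or is Lipschitz for a transport distance \cite{tsuchiya,kolokoltsov}, or that the jumps have finite variation \cite{graham}. In the negative direction there is an example with irregular coefficients in \cite{BBCK}. Kallsen and Kr\"uhner \cite{KK} found analytic symbols, such as $(1-\cos(x\xi))/x^2$, which do not determine the law of the process. The $x$-derivatives of this symbol grow faster than $|\xi|^2$, so that its coefficients are not smooth in the sense of the diffusion theorem. To our knowledge, it was not known whether the diffusion theorem extends to the following class.

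\begin{definition}\label{def}
Let $\nu$ be a L\'evy measure on $\{y\in\R^d:0<|y|\leq1\}$. A \emph{smooth $\nu$-symbol} is a function
\begin{equation}\label{symbol}
p(x,\xi)=-i\ell(x)^\top\xi+\tfrac12\,\xi^\top Q(x)\xi+\int\big(1-e^{i\xi^\top y}+i\xi^\top y\big)\,k(x,y)\,\nu(dy),
\end{equation}
where $Q(x)$ is positive semidefinite, $k\geq0$ is measurable, and $\ell$, $Q$, $k(\cdot,y)$ are $C^\infty$ functions whose $x$-derivatives of each order, including order zero, are bounded uniformly in $x$ and $y$.
\end{definition}

Such symbols satisfy $|\partial_x^\gamma\partial_\xi^\beta p(x,\xi)|\leq C_{\beta,\gamma}(1+|\xi|)^{(2-|\beta|)^+}$. The operator $L=-p(x,D)$ is
$$
Lu(x)=\ell^\top\nabla u(x)+\tfrac12\tr\big(Q\nabla^2u(x)\big)+\int\big(u(x+y)-u(x)-y^\top\nabla u(x)\big)k(x,y)\,\nu(dy).
$$
For a finite measure $\sigma$ on the unit sphere and $0<\alpha<2$ we write
$$
\nu_{\alpha,\sigma}(B)=\int\!\!\int_0^1 1_B(r\omega)\,\frac{dr}{r^{1+\alpha}}\,\sigma(d\omega)
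$$
for the truncated stable L\'evy measure. Independent symmetric components correspond to $\sigma_0=\sum_{a=1}^d(\delta_{e_a}+\delta_{-e_a})$. For $d\geq 2$ let $v_n=e_1$ if $n$ is odd and $v_n=e_2$ if $n$ is even, and put
$$
\nu_*=\nu_{1/2,\sigma_0}+\sum_{n\geq1}2^{n+\sqrt n}\,\delta_{2^{-n}v_n}.
$$
This measure integrates $|y|^\beta$ for every $\beta>1$, so its Blumenthal--Getoor index is one.

\begin{theorem}\label{main}
\textup{(a)} Let $d\geq1$, let $\sigma$ be arbitrary and $\alpha\leq3/2$. Every smooth $\nu_{\alpha,\sigma}$-symbol is the symbol of exactly one Feller process.

\smallskip\noindent
Now let $\nu=\nu_{\alpha,\sigma_0}$ with $3/2<\alpha<2$, or let $\nu=\nu_*$.

\smallskip\noindent
\textup{(b)} If $d\geq3$, there is a smooth $\nu$-symbol which is not the symbol of any Feller process.

\smallskip\noindent
\textup{(c)} If $d\geq4$, there is a smooth $\nu$-symbol which is the symbol of a continuum of different Feller processes.

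\smallskip\noindent
In \textup{(b)} and \textup{(c)} we have $Q=0$ and $\ell=e_d$.
\end{theorem}

The number $3/2$ comes from a resonance. Compensated jumps of size $r$ and rate $\lambda$ act on a character of period $r$ as a pure drift of speed $\lambda r$. If the rate depends on another coordinate, this drift is a strong shear, although the second moment $\lambda r^2$ is small. If the jump sizes are spread over a relative width $w$, the character is damped at rate $\lambda w^2$, and the stable measure permits $\lambda\approx wr^{-\alpha}$. The shear is large and exceeds the damping when $r^{\alpha-1}\ll w\ll r^{1/2}$. This is possible exactly for $\alpha>3/2$.

Cascades which carry information from arbitrarily small scales to large ones are familiar for rough vector fields, see Aizenman \cite{aizenman} and Depauw \cite{depauw}. The point here is that smooth jump intensities can produce one. Jumps which are invisible to a character of high frequency were also used by Sun \cite{sun}, for L\'evy processes and for a different purpose.

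The paper is organized as follows. Part (a) is proved in Section 2. In Section 3 we construct the cascade and obtain (b). Section 4 contains the proof of (c), and Section 5 gives consequences for SDEs and viscosity solutions. Two elementary estimates are deferred to the Appendix.

We use one standard fact throughout. If $\chi\in C_c^\infty$ equals $1$ near the origin, then $\|L\chi(\cdot/R)\|_\infty\to0$ as $R\to\infty$. Hence a Feller process with a smooth symbol is conservative, and Dynkin's formula holds for all functions in $C_b^2$.

\section{The Process of a Smooth Symbol}

In this section $\nu=\nu_{\alpha,\sigma}$ with $\alpha\leq3/2$. We may absorb $|y|^{3/2-\alpha}$ into $k$, and so we assume $\alpha=3/2$. Functions are real, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^d)$. Constants $C$ depend only on $d$, $\sigma$, the bounds on the coefficients and the order of the Sobolev space under consideration. By Lemma \ref{glaeser},
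\begin{equation}\label{root}
|\nabla_xk|\leq C\sqrt k,\qquad \big|\sqrt{k(x,y)}-\sqrt{k(x',y)}\big|\leq C|x-x'|.
\end{equation}
For a unit vector $\omega$ write $\Delta_hV(x)=V(x+h\omega)-V(x)$. For $j\geq0$ and $\rho=2^{-j}$ define
\begin{align*}
\cE_{\omega,j}(V)&=\int_{\rho/2}^\rho\int|\Delta_rV(x)|^2\,k(x,r\omega)\,dx\,\frac{dr}{r^{5/2}},\\
\cE(V)&=\int\nabla V^\top Q\,\nabla V\,dx+\int\sum_{j\geq0}\cE_{\omega,j}(V)\,\sigma(d\omega),\\
G_{\omega,j}V(x)&=\int_{\rho/2}^\rho\sqrt{k(x,r\omega)}\int_0^r|\Delta_hV(x)|\,dh\,\frac{dr}{r^{5/2}}.
\end{align*}

We need three lemmas. The first is the usual energy inequality.

\begin{lemma}\label{energy}
If $V$ lies in all Sobolev spaces $H^q$, then $2\langle LV,V\rangle\leq-\cE(V)+C\|V\|^2$.
\end{lemma}

\begin{proof}
The product rule gives $\int L(V^2)\,dx=2\langle LV,V\rangle+\cE(V)$. After integration by parts and a translation, the left-hand side is the integral of $V^2$ against
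$$
-\operatorname{div}\ell+\tfrac12\sum_{a,b}\partial_a\partial_bQ_{ab}+\int\big(k(x-y,y)-k(x,y)+y^\top\nabla_xk(x,y)\big)\,\nu(dy).
$$
This function is bounded by Taylor's formula.
\end{proof}

The second lemma contains the main estimate. Its difficulty is that $G_{\omega,j}V$ involves all increments up to length $\rho$, whereas $\cE_{\omega,j}$ sees only those on which $k$ is not small.

\begin{lemma}\label{key}
For $V\in H^1$, uniformly in $\omega$ and $j$,
$$
\|G_{\omega,j}V\|^2\leq C\big(\|V\|^2+\cE_{\omega,j}(V)\big)\qquad\text{and}\qquad\|G_{\omega,j}V\|\leq C2^{-j/2}\|\nabla V\|.
$$
\end{lemma}

\begin{proof}
Put
$$
m(x)=\frac1\rho\int_{\rho/2}^\rho\sqrt{k(x,r\omega)}\,dr,\qquad W(x)^2=\frac1\rho\int_0^\rho|\Delta_hV(x)|^2\,dh.
$$
Then $G_{\omega,j}V\leq C\rho^{-1/2}mW$. Since $m\leq C$ and $\|W\|\leq\rho\|\nabla V\|$, the second assertion follows. For the first we have to show that
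\begin{equation}\label{goal}
\int m^2W^2\,dx\leq C\rho\,\big(\|V\|^2+\cE_{\omega,j}(V)\big).
\end{equation}

We localize at the scale $b=\sqrt\rho\geq\rho$. Fix $\phi\in C_c^\infty(B_1(0))$ with $\|\phi\|=1$ and let $\phi_z(x)=b^{-d/2}\phi((x-z)/b)$, so that $\int\phi_z(x)^2\,dz=1$. Set
$$
f_z(r)=\inf_{|x-z|\leq b}\sqrt{k(x,r\omega)},\qquad m_z=\frac1\rho\int_{\rho/2}^\rho f_z(r)\,dr,\qquad E_z=b^{-d}\int_{|x-z|\leq2b}V^2\,dx.
$$
Then $\int E_z\,dz=C\|V\|^2$, and for $0\leq h\leq\rho$
\begin{equation}\label{comm}
\|\phi_z\Delta_hV\|^2\leq CE_z,\qquad\|\Delta_h(\phi_zV)-\phi_z\Delta_hV\|^2\leq C\,\frac{h^2}{b^2}E_z\leq C\rho E_z.
\end{equation}
By \eqref{root}, $m\leq m_z+Cb$ on the support of $\phi_z$. With $w_z=\|\phi_zW\|^2\leq CE_z$ we get
\begin{equation}\label{split}
\int m^2W^2\,dx\leq C\rho\|V\|^2+2\int m_z^2w_z\,dz.
\end{equation}
We claim that
\begin{equation}\label{local}
m_z^2w_z\leq C\rho E_z+C\rho^{-3/2}\int_{\rho/2}^\rho f_z(r)^2\,\|\phi_z\Delta_rV\|^2\,dr.
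\end{equation}
This is clear if $m_z\leq b$, so let $m_z>b$. For $h\leq\rho$ we have $|e^{i\zeta h}-1|^2\leq4\min(1,\rho^2\zeta^2)$. Plancherel's theorem and Lemma \ref{spread}, with $\zeta=\xi^\top\omega$, therefore give
$$
m_z^2\,\|\Delta_h(\phi_zV)\|^2\leq\frac{C}{m_z\rho}\int_{\rho/2}^\rho f_z(r)^2\,\|\Delta_r(\phi_zV)\|^2\,dr .
$$
Use \eqref{comm} on both sides to move $\phi_z$ out of the differences. Since $f_z$ is bounded, $(m_z\rho)^{-1}\int f_z^2\,dr\leq C$, and so both errors are at most $C\rho E_z$. In the main term we use $m_z>\sqrt\rho$. Averaging over $h$ proves \eqref{local}.

Finally, $f_z(r)^2\leq k(x,r\omega)$ on the support of $\phi_z$. Hence the $dz$-integral of the last term in \eqref{local} is at most $C\rho^{-3/2}\rho^{5/2}\cE_{\omega,j}(V)$. Together with \eqref{split} this gives \eqref{goal}.
\end{proof}

Let $\langle u,v\rangle_q=\sum_{|\gamma|\leq q}\langle\partial^\gamma u,\partial^\gamma v\rangle$, with norm $\|\cdot\|_q$. Let $\Pi_n$ be the Fourier projection onto $\{|\xi|\leq2^n\}$; it is an orthogonal projection in each $H^q$.

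\begin{lemma}\label{sobolev}
For each integer $q\geq2$ there is $C_0>0$ such that $\langle Lu,u\rangle_q\leq C_0\,n\,\|u\|_q^2$ for all $n\geq1$ and $u\in\Pi_nL^2$.
\end{lemma}

\begin{proof}
Let $L^{(\beta)}$ be the operator whose coefficients are $\partial_x^\beta$ of those of $L$. By Taylor's formula it is bounded from $H^2$ to $L^2$.

Let $|\beta|=1$ and $w\in\Pi_nL^2$. We have
$$
w(x+r\omega)-w(x)-r\,\partial_\omega w(x)=\int_0^r\Delta_h\partial_\omega w(x)\,dh.
$$
By \eqref{root}, the jump part of $L^{(\beta)}w$ is thus dominated by $C\int\sum_jG_{\omega,j}(\partial_\omega w)\,\sigma(d\omega)$. Apply the first bound of Lemma \ref{key} for $j<2n$. For $j\geq2n$ apply the second bound together with $\|\nabla V\|\leq2^n\|V\|$. The diffusion part is covered by Lemma \ref{glaeser}, and the drift part is at most $C\|\nabla w\|$. By the Cauchy--Schwarz inequality in $j$ and in $\omega$ we obtain
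\begin{equation}\label{first}
\|L^{(\beta)}w\|\leq C\sum_{a=1}^d\Big(n\,\|\partial_aw\|+\sqrt{n\,\cE(\partial_aw)}\Big).
\end{equation}

Now expand $\partial^\gamma Lu=\sum_{\beta\leq\gamma}\binom\gamma\beta L^{(\beta)}\partial^{\gamma-\beta}u$ and put $D=\sum_{|\gamma|\leq q}\cE(\partial^\gamma u)$. We use Lemma \ref{energy} for $\beta=0$, the bound \eqref{first} for $|\beta|=1$, and the $H^2$-bound for $|\beta|\geq2$. This yields
$$
2\langle Lu,u\rangle_q\leq-D+C\sqrt{nD}\,\|u\|_q+Cn\|u\|_q^2\leq C'n\|u\|_q^2.\qedhere
$$
\end{proof}

The factor $n$ is a logarithmic loss, as for transport equations with log-Lipschitz velocity \cite{BC}. It does no harm on a short time interval.

\begin{theorem}\label{positive}
Let $p$ be a smooth $\nu_{\alpha,\sigma}$-symbol with $\alpha\leq3/2$. Then the closure of $(L,C_c^\infty)$ in $C_\infty$ generates a Feller semigroup. It is the only one with symbol $p$, and the martingale problem for $(L,C_c^\infty)$ is well posed.
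\end{theorem}

\begin{proof}
Fix an integer $q>d/2+3$. The operator $L$ is bounded from $H^q$ to $H^{q-2}\subset C_\infty$. On $H^q\subset C^2\cap C_\infty$ it satisfies the positive maximum principle, and so it is dissipative for $\|\cdot\|_\infty$. By the Hille--Yosida--Ray theorem \cite[Theorem 4.2.2]{EK}, the first assertion follows once we show that $(1-L)C_c^\infty$ is dense in $C_\infty$.

Let $\mu$ be a finite signed measure which annihilates $(1-L)C_c^\infty$, and hence also $(1-L)H^q$. Take $f\in C_c^\infty$. Since $\Pi_nL$ is bounded on $\Pi_nL^2$, we can solve
$$
u_n'=\Pi_nLu_n,\qquad u_n(0)=\Pi_nf
$$
in this space. Lemma \ref{sobolev} gives $\|u_n(t)\|_q\leq e^{C_0nt}\|f\|_q$. Put $t_0=1/(2C_0)$. For $t\leq t_0$ the defect $g_n=u_n'-Lu_n=(\Pi_n-1)Lu_n$ satisfies
$$
\|g_n(t)\|_\infty\leq C\|g_n(t)\|_{q-3}\leq C2^{-n}\|u_n(t)\|_q\leq C2^{-n}e^{n/2}\|f\|_q\longrightarrow0 .
$$
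Dissipativity gives
$$
\|u_n(t)\|_\infty\leq\|u_n(t)-hLu_n(t)\|_\infty\leq\|u_n(t-h)\|_\infty+h\|g_n(t)\|_\infty+o(h)
$$
as $h\downarrow 0$. Therefore $\|u_n(t_0)\|_\infty\leq\|f\|_\infty+o(1)$ as $n\to\infty$.

On the other hand, $\frac d{dt}\int u_n\,d\mu=\int u_n\,d\mu+\int g_n\,d\mu$, so that $\int u_n(t_0)\,d\mu\to e^{t_0}\int f\,d\mu$. It follows that $e^{t_0}|\int f\,d\mu|\leq\|\mu\|\,\|f\|_\infty$ for all $f\in C_c^\infty$, where $\|\mu\|$ is the total variation. Thus $\mu=0$.

Any Feller generator with symbol $p$ extends the closure of $(L,C_c^\infty)$. A generator has no proper extension which is again a generator, so the two coincide. Uniqueness for the martingale problem follows from \cite[Theorem 4.4.1]{EK}.
\end{proof}

\begin{remark}\label{variants}
(a) The proof uses only $\lfloor d/2\rfloor+4$ derivatives of the coefficients.

(b) The measure $\nu_{\alpha,\sigma}$ entered only through \eqref{first}. For any $\nu$ with $\int|y|\,\nu(dy)<\infty$, the jump part of $L^{(\beta)}w$ has norm at most $C\|\nabla w\|$, and the theorem remains true; compare \cite{graham}. So the index of $\nu_*$ in Theorem \ref{main} cannot be lowered.

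(c) The theorem holds for every $\alpha<2$ if $k(x,r\omega)\leq Ck(x,h\omega)$ whenever $h\leq r$. Indeed, the Cauchy--Schwarz inequality then gives
$$
\sqrt{k(x,r\omega)}\int_0^r|\Delta_hV|\,dh\leq Cr^{1+\alpha/2}\Big(\int_0^1|\Delta_hV|^2\,k(x,h\omega)\,\frac{dh}{h^{1+\alpha}}\Big)^{1/2},
$$
and $r^{1+\alpha/2}$ is integrable against $r^{-1-\alpha}\,dr$. This implies \eqref{first}. A counterexample must therefore oscillate in the size of the jump.
\end{remark}

\section{A Symbol without a Process}

From now on $\nu=\nu_{\alpha,\sigma_0}$ with $\alpha>3/2$, or $\nu=\nu_*$. The last coordinate will move with unit speed and serve as time. Given a kernel $N(t,x,dy)$, we call a c\`adl\`ag process \emph{driven by} $N$ if it solves the martingale problem for
$$
L_tf(x)=\int\big(f(x+y)-f(x)-y^\top\nabla f(x)\big)\,N(t,x,dy).
$$

In the stable case fix $\vartheta$ with $1/2<\vartheta<\alpha-1$. This is the only place where $\alpha>3/2$ is used. Let $\eta_n$ be the uniform distribution on the segment
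$$
\big\{hv_n:\ |2^nh-1|\leq2^{-\vartheta n}\big\},\qquad n\geq1.
$$
If $\nu=\nu_*$, let $\eta_n$ be the unit mass at $2^{-n}v_n$. In both cases $\eta_n$ has mean $2^{-n}v_n$. With $c_n=\int\exp(2\pi i\,2^nv_n^\top y)\,\eta_n(dy)$ we have
\begin{equation}\label{eta}
2^n\,\frac{d\eta_n}{d\nu}\leq C2^{-\sqrt n}\qquad\text{and}\qquad\sum_n2^n|1-c_n|<\infty .
\end{equation}
For $\nu_*$ this is obvious, as $c_n=1$. In the stable case $2^n\,d\eta_n/d\nu\leq C2^{-n(\alpha-1-\vartheta)}$, and $|1-c_n|\leq C2^{-2\vartheta n}$ because the segment is symmetric about its centre.

Choose smooth probability densities $\chi_n$ with support in $(\frac1{n+1},\frac1n)$ such that $\|\chi_n^{(q)}\|_\infty\leq C_qn^{2q+2}$ for all $q$. Fix $g\in C_b^\infty(\R)$ with $g\geq0$ and $g(z)=2-z$ for $|z|\leq1$. For $x\in\R^2$ set
\begin{equation}\label{stage}
N_n(t,x,dy)=3\cdot2^{n-1}\,\chi_n(t)\,g(v_{n+1}^\top x)\,\eta_n(dy).
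\end{equation}
By \eqref{eta}, the density $k_n=dN_n/d\nu$ satisfies
\begin{equation}\label{smooth}
|\partial_{t,x}^\gamma k_n|\leq C_\gamma\,n^{2|\gamma|+2}\,2^{-\sqrt n}.
\end{equation}
Moreover,
\begin{equation}\label{moment}
\int\sup_x\int|y|^2\,N_n(t,x,dy)\,dt\leq C2^{-n}.
\end{equation}
Finally, define the frequencies
$$
\xi_n=2\pi\big(2^nv_n+2^{n-1}v_{n+1}\big),\qquad\text{so that}\qquad\xi_{n+1}=\xi_n+3\pi2^nv_{n+1}.
$$

The next lemma says that these kernels turn a phase of arbitrarily high frequency into a phase of fixed frequency.

\begin{lemma}\label{amplifier}
There are numbers $\varepsilon_n\to0$ with the following property. Let $1\leq n<n'$ and $|x|\leq1/2$. If $Y$ is driven by $\sum_{l=n}^{n'-1}N_l$ on $[1/n',1/n]$ and $Y_{1/n'}=x$, then
$$
\big|\Ee\exp(i\xi_n^\top Y_{1/n})-\exp(i\xi_{n'}^\top x)\big|\leq\varepsilon_n .
$$
\end{lemma}

\begin{proof}
For $\frac1{l+1}\leq t\leq\frac1l$ put
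$$
\xi(t)=\xi_l+3\pi2^l\,v_{l+1}\int_t^{1/l}\chi_l(s)\,ds,\qquad u(t,z)=\exp\big(i\,\xi(t)^\top(z-2e_1-2e_2)\big).
$$
Then $u$ is smooth on $(0,1]\times\R^2$, and $u(1/l,z)=\exp(i\xi_l^\top z)$ because $\xi_l\in2\pi\mathbb Z^2$. On the interval in question, $v_l^\top\xi(t)=2\pi2^l$ is constant. Hence, for $|z|\leq1$,
\begin{align*}
\partial_tu&=3\pi i\,2^l\,\chi_l(t)\,(2-v_{l+1}^\top z)\,u,\\
L_tu&=3\cdot2^{l-1}\chi_l(t)\,(2-v_{l+1}^\top z)\,(c_l-1-2\pi i)\,u .
\end{align*}
The large terms cancel, and $|\partial_tu+L_tu|\leq C2^l|1-c_l|\,\chi_l(t)$.

Let $\tau$ be the first time at which $|Y|\geq1$, or $1/n$ if that is smaller. The jumps are bounded by one, so we may apply Dynkin's formula up to $\tau$ to any smooth function. For $u$ it gives
$$
|\Ee\,u(\tau,Y_\tau)-\exp(i\xi_{n'}^\top x)|\leq C\sum_{l\geq n}2^l|1-c_l|.
$$
For $|z-x|^2$ it gives, by \eqref{moment}, $\Pp(\tau<1/n)\leq4\,\Ee|Y_\tau-x|^2\leq C2^{-n}$. Since $|u|=1$, the assertion follows from \eqref{eta}.
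\end{proof}

\begin{theorem}\label{none}
Let $d\geq3$, $Q=0$, $\ell=e_d$ and $k(x,y)=\sum_{n\geq1}k_n(x_d,(x_1,x_2),y)$. Then \eqref{symbol} is a smooth $\nu$-symbol, and no Feller process has this symbol.
\end{theorem}

\begin{proof}
For fixed $y$ only finitely many terms of the sum are non-zero. Their supports in $x_d$ are disjoint, so \eqref{smooth} gives the bounds required in Definition \ref{def}.

Suppose that $X$ is a Feller process with this symbol. On functions of $x_d$ alone, $L$ acts as $\partial_d$, and hence $X_t^{(d)}=X_0^{(d)}+t$. With this coordinate as time, $Y=(X^{(1)},X^{(2)})$ is driven by $\sum_lN_l$. Fix $n$ with $\varepsilon_n\leq1/2$ and let
$$
F(z)=\Ee^z\cos\big(\xi_n^\top Y_{1/n-z_d}\big),\qquad z\in\R^d,\ z_d<1/n .
$$
The transition probabilities of a conservative Feller process are weakly continuous, jointly in time and starting point. So $F$ is continuous.

For $n'>n$ consider the points $z^+=e_d/n'$ and $z^-=z^++2^{-n'-1}v_{n'}$. The phase $\xi_{n'}^\top(z_1,z_2)$ equals $0$ at $z^+$ and $\pi$ at $z^-$. Lemma \ref{amplifier} yields $F(z^+)\geq1/2$ and $F(z^-)\leq-1/2$. Both points tend to the origin as $n'\to\infty$, which is a contradiction.
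\end{proof}

\section{A Symbol with Many Processes}

In Theorem \ref{none} an arbitrarily small change of the starting point has a large effect. To restore the Feller property we repeat finite pieces of the cascade many times and switch each of them on by tossing a coin. A single small perturbation is then unlikely to be amplified. Small perturbations made before every toss, however, still reach the large scales.

It is enough to treat $d=4$, since further coordinates can be kept constant. We write points as $(z,t)$ with $z\in\R^3$.

\medskip\noindent\textbf{The time intervals.} The only \emph{block} of level $2$ is $[0,1]$. Each block of level $j$ is divided into $j$ equal \emph{slots}, and each slot into four equal \emph{quarters}. The closed first quarter of each slot is a block of level $j+1$. Let $B_j$ be the number of blocks of level $j$. These blocks are pairwise disjoint.

\medskip\noindent\textbf{The kernels.} Let $\upsilon_{h,a}$ be the uniform distribution on $[-h,h]e_a$. Its density with respect to $\nu$ is at most $h^{1/2}$. For each quarter $J$ fix a smooth probability density $\chi_J$ supported in the interior of $J$. In every slot of a block of level $j$ we place the following three \emph{pieces of level} $j$.
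\begin{description}
\item[\normalfont\emph{Toss.}] In the second quarter $J$ the kernel is $j\,\chi_J(t)\,\upsilon_{h_j,3}(dy)$.
\item[\normalfont\emph{Amplifier.}] In the third quarter, with left endpoint $t_0$, the kernel is
$$
\kappa_j(z_3)\sum_{n_j\leq n<n_{j+1}}N_n\big(t-t_0,(z_1,z_2),dy\big).
$$
Here $\kappa_j:\R\to[0,1]$ is smooth and $2h_j$-periodic. It takes each of the values $0$ and $1$ on a proportion at least $\frac12-2^{-j}$ of the period.
\item[\normalfont\emph{Blur.}] In the fourth quarter $J$ the kernel is $j\,\chi_J(t)\,(\upsilon_{r_j,1}+\upsilon_{r_j,2})(dy)$.
\end{description}
Let $N^{(j)}$ be the sum of all pieces of level $j$.

The parameters are chosen recursively, starting from $\delta_2=1/4$. Given $\delta_j$, choose $h_j$ small, then $\kappa_j$, then $n_j$ large (and larger than $n_{j-1}$), and then $r_j$ small, so that the following conditions hold.
\begin{description}
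\item[\normalfont(P1)] The density with respect to $\nu$ of each piece of level $j$, and its derivatives in $(z,t)$ up to order $j$, are bounded by $1$.
\item[\normalfont(P2)] $\int\sup_z\int|y|^2N^{(j)}(t,z,dy)\,dt\leq4^{-j}\delta_j^2$ and $B_j2^{-n_j}\leq2^{-j}\delta_j$.
\item[\normalfont(P3)] The quarters have length at least $1/n_j$. Moreover $\varepsilon_{n_j}\leq2^{-j}$, $r_j\leq h_j$ and $j2^{n_j}r_j\leq2^{-j}$.
\end{description}
Then put $\delta_{j+1}=2^{-j}\min(\delta_j,r_j)$. By \eqref{smooth} and \eqref{moment}, the conditions on the amplifier hold for large $n_j$ whatever the later choice of $n_{j+1}$.

Let $k$ be the density of $\sum_jN^{(j)}$ with respect to $\nu$, and let $Q=0$, $\ell=e_4$. The pieces have disjoint supports in $t$, and only finitely many of them are non-zero for a given $y$. By (P1), the function $p$ in \eqref{symbol} is a smooth $\nu$-symbol.

\medskip\noindent\textbf{The approximating processes.} Fix $\theta\in[0,2\pi)$ and $m\geq2$. Let $Z$ be the process in $\R^3$ driven by $\sum_{j<m}N^{(j)}$, with one modification. At the right endpoint of each block of level $m$ it is moved in the direction $v_{n_m}$ by the least non-negative amount which makes
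$$
\xi_{n_m}^\top Y\equiv\theta\pmod{2\pi},\qquad\text{where}\quad Y=(Z^{(1)},Z^{(2)}).
$$
We call these moves \emph{corrections}. Between corrections, $Z$ has a bounded jump rate, and its jump intensity and compensating drift are Lipschitz in $z$. So $Z$ is a well-defined Markov process. We write $\Ee^{s,z}$ if it starts from $z$ at time $s$; only corrections strictly after $s$ are applied.

The process $Z$ is a martingale plus the corrections, and by (P2) their total length is at most $2^{-m}\delta_m$. Inside a block of level $j$ only pieces of level at least $j$ act. Hence (P2) gives
\begin{equation}\label{displacement}
\Ee^{s,z}|Z_t-z|\leq C2^{-j}\delta_j\qquad\text{if $s\leq t$ lie in one block of level $j\leq m$.}
\end{equation}
Since $k$ is bounded, we also have
\begin{equation}\label{stoch}
\Ee^{s,z}|Z_t-z|\leq C(t-s)^{1/2}+2^{-m}\qquad\text{for all }s\leq t.
\end{equation}
In this section the constants $C$ do not depend on $j$, $m$ or $\theta$, and the constants $C_j$ do not depend on $m$ or $\theta$.

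The first lemma shows that small perturbations of the starting point are forgotten.

\begin{lemma}\label{forget}
Let $|f|\leq1$, let $f$ have Lipschitz constant at most $1$, and put $u_s(z)=\Ee^{s,z}f(Z_t)$ for $s\leq t$. For $2\leq j\leq m$,
$$
|u_s(z)-u_s(z')|\leq Cj2^{-j}+C_j|z-z'| .
$$
\end{lemma}

\begin{proof}
Let $a_j\leq2$ be the supremum of $|u_s(z)-u_s(z')|$ over all $m\geq j$, $\theta$, $f$ and $t$, all $s\leq t$ in a block of level $j$, and all $|z-z'|\leq\delta_j$. We claim that
\begin{equation}\label{recursion}
a_{j+1}\leq\tfrac12a_j+C2^{-j}.
\end{equation}
Let $m\geq j+1$, let $s$ lie in a block of level $j+1$, and let $|z-z'|\leq\delta_{j+1}$. This block is the first quarter of a slot, whose right endpoint we call $s^*$. If $t<s^*$, then \eqref{displacement} gives $|u_s(z)-u_s(z')|\leq C2^{-j}$. If $t\geq s^*$, we couple two copies of $Z$ started from $z$ and $z'$ as follows.

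In the first quarter the copies move independently. At its end their expected distance is at most $C\delta_{j+1}\leq C2^{-j}r_j$, by \eqref{displacement}.

During the toss, the increment of the third coordinate is compound Poisson with parameter $j$ and jump law $\upsilon_{h_j,3}$. A shift by $a$ changes its law by at most $e^{-j}+|a|/h_j$ in total variation. So we can make the third coordinates agree with probability at least $1-C2^{-j}$. If at least one jump occurs, the third coordinate is uniform modulo $2h_j$. Thus, with probability at least $\frac12-C2^{-j}$, the third coordinates agree and $\kappa_j$ vanishes there.

On this event neither copy moves in the third quarter, and the first two coordinates have not moved since the end of the first quarter. The same total variation bound lets us couple these two coordinates during the blur, except with probability $C2^{-j}$. In all other cases the copies move independently.

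Altogether, the copies coincide at time $s^*$ with probability at least $\frac12-C2^{-j}$. By \eqref{displacement} and $\delta_{j+1}\leq\delta_j/4$, their distance at time $s^*$ exceeds $\delta_j$ with probability at most $C2^{-j}$. As $s^*$ lies in a block of level $j$, the Markov property gives \eqref{recursion}. Consequently $a_j\leq Cj2^{-j}$.

If $s$ lies in a block of level $j$, we obtain
$$
|u_s(z)-u_s(z')|\leq a_j+2|z-z'|/\delta_j\qquad\text{for all }z,z'.
$$
Otherwise, let $s'$ be the minimum of $t$ and the left endpoint of the next block of level $j$, if there is one. On $[s,s']$ there are no corrections, and only the finitely many pieces of level less than $j$ act. Let the two copies make common jumps at the largest possible rate. Gronwall's inequality then gives $\Ee|Z_{s'}-Z'_{s'}|\leq C_j|z-z'|$. Now apply the preceding bound to $u_{s'}$, or use $u_{s'}=f$ if $s'=t$.
\end{proof}

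The second lemma shows that the corrections are not forgotten.

\begin{lemma}\label{remember}
If $[s,t]$ is a block of level $j\leq m$, then $\big|\Ee^{s,0}\exp(i\xi_{n_j}^\top Y_t)-e^{i\theta}\big|\leq C2^{-j}$.
\end{lemma}

\begin{proof}
Put $R_j=\frac12-2^{1-j}$, so that $R_j+\delta_j\leq R_{j+1}\leq\frac12$. Let $b_j$ be the supremum of $|\Ee^{s,z}\exp(i\xi_{n_j}^\top Y_t)-e^{i\theta}|$ over all blocks $[s,t]$ of level $j$ and all $z$ with $|(z_1,z_2)|\leq R_j$. By construction $b_m=0$.

Let $j<m$, and fix such a block and such a point. Write $\xi=\xi_{n_j}$ and $\xi'=\xi_{n_{j+1}}$. Let $s=s_0<\dots<s_j=t$ be the endpoints of the slots and $\gamma_l=\Ee^{s,z}\exp(i\xi^\top Y_{s_l})$. Let $s'$ be the end of the first quarter of $[s_{l-1},s_l]$. By \eqref{displacement}, both $|Y_{s_{l-1}}|$ and $|Y_{s'}|$ are at most $R_{j+1}$, except with probability $C2^{-j}$.

Given the past up to $s'$, the toss produces each of the values $\kappa_j=0$ and $\kappa_j=1$ with probability $\frac12+O(2^{-j})$. In the first case $Y$ stays constant until the blur. In the second case Lemma \ref{amplifier} applies. By (P3), the blur changes $\xi^\top Y$ by $O(2^{-j})$ in mean. Therefore
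$$
\gamma_l=\tfrac12\,\Ee^{s,z}\exp(i\xi^\top Y_{s'})+\tfrac12\,\Ee^{s,z}\exp(i\xi'^\top Y_{s'})+O(2^{-j}).
$$
The first expectation is $\gamma_{l-1}+O(2^{-j})$, by \eqref{displacement} at level $j+1$ and $|\xi|\delta_{j+1}\leq C2^{-j}$. The second differs from $e^{i\theta}$ by at most $b_{j+1}+C2^{-j}$, by the Markov property at $s_{l-1}$. Hence
$$
|\gamma_l-e^{i\theta}|\leq\tfrac12|\gamma_{l-1}-e^{i\theta}|+\tfrac12b_{j+1}+C2^{-j}.
$$
Iterating over the $j$ slots gives $b_j\leq b_{j+1}+C2^{-j}$, and so $b_j\leq C2^{-j}$.
\end{proof}

\begin{theorem}\label{many}
There are pairwise different Feller semigroups $(T_t^\theta)_{t\geq0}$, $\theta\in[0,2\pi)$, all of which have the symbol $p$ constructed above.
\end{theorem}

\begin{proof}
Fix $\theta$. The formula $T_t^{(m)}f(z,s)=\Ee^{s,z}f(Z_{s+t},s+t)$ defines a Markov semigroup on the bounded Borel functions on $\R^4$.

Let $f\in C_c^\infty(\R^4)$. Lemma \ref{forget} controls the oscillation of $T_t^{(m)}f(z,s)$ in $z$, and \eqref{stoch} controls it in $t$. For $0\leq h\leq t$ we have
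$$
T_t^{(m)}f(z,s)=\Ee^{s,z}\,T_{t-h}^{(m)}f(Z_{s+h},s+h),
$$
so these two bounds also control the oscillation in $s$. Thus for every $\varepsilon>0$ there is $\delta>0$ such that, for all large $m$, the function $(t,z,s)\mapsto T_t^{(m)}f(z,s)$ oscillates by at most $\varepsilon$ on sets of diameter $\delta$. By \eqref{stoch}, it tends to zero as $|(z,s)|\to\infty$, uniformly in $m$ and for bounded $t$.

The Arzel\`a--Ascoli argument and diagonalization give a subsequence along which $T_t^{(m)}f$ converges, for every $f\in C_\infty$, to a function $T_t^\theta f\in C_\infty$. The convergence is uniform on $\R^4$ and locally uniform in $t$. The operators $T_t^\theta$ are positivity preserving contractions. The semigroup property passes to the limit, and strong continuity follows from \eqref{stoch}. So $(T_t^\theta)$ is a Feller semigroup.

By (P2), the omitted pieces and the corrections contribute little to Dynkin's formula: for $f\in C_c^\infty$,
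$$
\Big\|T_t^{(m)}f-f-\int_0^tT_r^{(m)}Lf\,dr\Big\|_\infty\leq C2^{-m}\|f\|_{C_b^2}.
$$
In the limit, $T_t^\theta f-f=\int_0^tT_r^\theta Lf\,dr$. Since $Lf\in C_\infty$, the function $f$ lies in the domain of the generator, and the generator maps it to $Lf$. Hence the symbol is $p$.

By \eqref{stoch} the transition probabilities are tight, so $T_t^{(m)}f\to T_t^\theta f$ pointwise for all bounded continuous $f$. Take $f_j(z,s)=\exp(i\xi_{n_j}^\top(z_1,z_2))$ and let $[0,t_j]$ be the first block of level $j$. Lemma \ref{remember} shows that
$$
\lim_{j\to\infty}T_{t_j}^\theta f_j(0,0)=e^{i\theta}.
$$
The semigroup therefore determines $\theta$.
\end{proof}

Theorems \ref{positive}, \ref{none} and \ref{many} together prove Theorem \ref{main}.

\section{Some Applications}

A symbol of the form \eqref{symbol} with $Q=0$ corresponds to the SDE
\begin{equation}\label{sde}
dX_t=\ell(X_t)\,dt+\int\!\!\int_0^\infty y\,1_{\{v\leq k(X_{t-},y)\}}\,\tilde\mu(dt,dy,dv),
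\end{equation}
where $\tilde\mu$ is a compensated Poisson random measure with intensity $dt\,\nu(dy)\,dv$. Its weak solutions are exactly the solutions of the martingale problem for $L$, see \cite{kurtz}. Theorems \ref{positive} and \ref{many} thus give a complete dichotomy.

\begin{corollary}
Let $d\geq4$ and $\nu=\nu_{\alpha,\sigma_0}$ with $0<\alpha<2$. Uniqueness in law holds in \eqref{sde} for all $\ell$ and $k$ as in Definition \ref{def} if, and only if, $\alpha\leq3/2$.
\end{corollary}

A smooth diffusion matrix has a Lipschitz square root, so every smooth diffusion symbol comes from an SDE with Lipschitz coefficients. There is no such factorization for jumps. By \cite[Corollary 3.7]{SS}, the symbol of Theorem \ref{none} cannot be written as $\psi(\Phi^\top\!(x)\xi)$ with bounded Lipschitz $\Phi$, whatever the driving L\'evy process and its dimension.

Our last application concerns the equation $u-Lu=f$. A bounded continuous function $u$ is a \emph{viscosity solution} if $u(x)-L\phi(x)\leq f(x)$ whenever $\phi\in C_b^2$ satisfies $\phi\geq u$ and $\phi(x)=u(x)$, and if the reverse inequality holds for functions touching from below. Comparison principles are known for operators in L\'evy--It\^o form \cite{BI} and for kernels which are Lipschitz in a transport distance \cite{GMS}. Smoothness of the intensity cannot replace these hypotheses.

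\begin{corollary}
Let $p$ be the symbol of Theorem \ref{many}. The test functions are not a core for any Feller generator with symbol $p$. Moreover, there is $f\in C_c^\infty$ such that $u-Lu=f$ has two different viscosity solutions in $C_\infty$.
\end{corollary}

\begin{proof}
If $C_c^\infty$ were a core for one such generator, all the others would extend it and hence be equal to it. This contradicts Theorem \ref{many}.

A Feller semigroup is determined by its resolvent at $1$. So for $\theta\neq\theta'$ there is $f\in C_c^\infty$ such that $u^\theta=\int_0^\infty e^{-t}T_t^\theta f\,dt$ differs from $u^{\theta'}$. If $\phi$ touches $u^\theta$ from above at $x$, then
$$
u^\theta(x)-f(x)=\lim_{t\downarrow0}\frac{T_t^\theta u^\theta(x)-u^\theta(x)}{t}\leq\lim_{t\downarrow0}\frac{T_t^\theta\phi(x)-\phi(x)}{t}=L\phi(x).
$$
Functions touching from below are treated in the same way, and so is $u^{\theta'}$.
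\end{proof}

\begin{remark}
Our counterexamples are degenerate and jump along the coordinate axes. We do not know whether there are smooth counterexamples in dimension one or two, or with the rotation invariant stable measure $\nu$, or with $\operatorname{Re}p(x,\xi)\geq c|\xi|^\varepsilon$ for large $\xi$ and some $\varepsilon>0$.
\end{remark}

\section{Appendix}

The first lemma is classical and is due to Glaeser \cite{glaeser} and Oleinik \cite{OR}. We include the short proof.

\begin{lemma}\label{glaeser}
If $f\in C_b^2(\R^d)$ is non-negative, then $|\nabla f|^2\leq2\|\nabla^2f\|_\infty f$. If $Q\in C_b^2$ is positive semidefinite, then $|\tr(\partial_aQ(x)H)|^2\leq C\tr(HQ(x)H)$ for all symmetric matrices $H$.
\end{lemma}

\begin{proof}
For all $h$ we have
$$
0\leq f(x+h)\leq f(x)+h^\top\nabla f(x)+\tfrac12\|\nabla^2f\|_\infty|h|^2 .
$$
Minimizing over $h$ gives the first claim. For the second, write $H=\sum_b\lambda_bw_bw_b^\top$ with orthonormal $w_b$ and apply the first claim to the functions $w_b^\top Qw_b$. This gives
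$$
|\tr(\partial_aQ\,H)|\leq C\sum_b\big(\lambda_b^2\,w_b^\top Qw_b\big)^{1/2}\leq C'\tr(HQH)^{1/2}.\qedhere
$$
\end{proof}

The second lemma says that a bounded intensity cannot be concentrated too close to the resonances.

\begin{lemma}\label{spread}
Let $f:[\rho/2,\rho]\to[0,K]$ be measurable and $m=\rho^{-1}\int_{\rho/2}^\rho f(r)\,dr$. For all $\zeta\in\R$,
$$
m^3\min(1,\rho^2\zeta^2)\leq\frac{1600K}\rho\int_{\rho/2}^\rho f(r)^2\,|e^{i\zeta r}-1|^2\,dr .
$$
\end{lemma}

\begin{proof}
We may assume $m>0$ and $\zeta\neq0$. Put $s(r)=|e^{i\zeta r}-1|/\min(1,\rho|\zeta|)$. We first show that
\begin{equation}\label{sublevel}
\big|\{r\in[\rho/2,\rho]:s(r)\leq t\}\big|\leq10\,t\rho,\qquad t>0 .
\end{equation}
If $\rho|\zeta|\leq1$, then $s\geq1/\pi$ on $[\rho/2,\rho]$, and \eqref{sublevel} is clear. Otherwise $s(r)\geq\frac2\pi\operatorname{dist}(\zeta r,2\pi\mathbb Z)$, and the set is covered by at most $3\rho|\zeta|$ intervals of length $\pi t/|\zeta|$.

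Take $t=m/(20K)$. By \eqref{sublevel},
$$
\frac1\rho\int_{\{s>t\}}f\,dr\geq\frac m2\qquad\text{and}\qquad\frac1\rho\int_{\{s>t\}}s^{-2}\,dr\leq\int_t^\infty2u^{-3}\cdot10u\,du=\frac{20}t .
$$
The Cauchy--Schwarz inequality now yields $m^2/4\leq(20/t)\,\rho^{-1}\int f^2s^2\,dr$, which is the assertion.
\end{proof}

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{-.5mm}

\bibitem{aizenman}
Aizenman, M.: On vector fields as generators of flows: a counterexample to Nelson's conjecture. \emph{Ann.\ Math.} \textbf{107} (1978), 287--296.

\bibitem{BC}
Bahouri, H. and Chemin, J.-Y.: \'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides. \emph{Arch.\ Rational Mech.\ Anal.} \textbf{127} (1994), 159--181.

\bibitem{BI}
Barles, G. and Imbert, C.: Second-order elliptic integro-differential equations: viscosity solutions' theory revisited. \emph{Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire} \textbf{25} (2008), 567--585.

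\bibitem{BBCK}
Barlow, M.\,T., Bass, R.\,F., Chen, Z.-Q. and Kassmann, M.: Non-local Dirichlet forms and symmetric jump processes. \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{361} (2009), 1963--1999.

\bibitem{BT}
Bass, R.\,F. and Tang, H.: The martingale problem for a class of stable-like processes. \emph{Stochastic Process.\ Appl.} \textbf{119} (2009), 1144--1167.

\bibitem{BSW}
B\"ottcher, B., Schilling, R.\,L. and Wang, J.: \emph{L\'evy Matters III}. Lecture Notes in Mathematics 2099, Springer, Cham 2013.

\bibitem{courrege}
Courr\`ege, P.: Sur la forme int\'egro-diff\'erentielle des op\'erateurs de $C_k^\infty$ dans $C$ satisfaisant au principe du maximum. \emph{S\'em.\ Th\'eorie du potentiel} (1965/66), Expos\'e 2.

\bibitem{depauw}
Depauw, N.: Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan. \emph{C.\ R.\ Math.\ Acad.\ Sci.\ Paris} \textbf{337} (2003), 249--252.

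\bibitem{EK}
Ethier, S.\,N. and Kurtz, T.\,G.: \emph{Markov Processes: Characterization and Convergence}. Wiley, New York 1986.

\bibitem{glaeser}
Glaeser, G.: Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann.\ Inst.\ Fourier} \textbf{13} (1963), 203--210.

\bibitem{graham}
Graham, C.: McKean--Vlasov It\^o--Skorohod equations, and nonlinear diffusions with discrete jump sets. \emph{Stochastic Process.\ Appl.} \textbf{40} (1992), 69--82.

\bibitem{GMS}
Guillen, N., Mou, C. and \'Swi\k{e}ch, A.: Coupling L\'evy measures and comparison principles for viscosity solutions. \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{372} (2019), 7327--7370.

\bibitem{hoh}
Hoh, W.: A symbolic calculus for pseudo differential operators generating Feller semigroups. \emph{Osaka J.\ Math.} \textbf{35} (1998), 789--820.

\bibitem{jacob}
Jacob, N.: \emph{Pseudo Differential Operators and Markov Processes}, Vols.\ 1--3. Imperial College Press, London 2001--2005.

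\bibitem{KK}
Kallsen, J. and Kr\"uhner, P.: On uniqueness of solutions to martingale problems --- counterexamples and sufficient criteria. \emph{Electron.\ J.\ Probab.} \textbf{25} (2020), 1--33.

\bibitem{kolokoltsov}
Kolokoltsov, V.\,N.: The L\'evy--Khintchine type operators with variable Lipschitz continuous coefficients generate linear or nonlinear Markov processes and semigroups. \emph{Probab.\ Theory Relat.\ Fields} \textbf{151} (2011), 95--123.

\bibitem{kurtz}
Kurtz, T.\,G.: Equivalence of stochastic equations and martingale problems. In: \emph{Stochastic Analysis 2010}, Springer, Berlin 2011, 113--130.

\bibitem{OR}
Oleinik, O.\,A. and Radkevich, E.\,V.: \emph{Second Order Equations with Nonnegative Characteristic Form}. Plenum Press, New York 1973.

\bibitem{SS}
Schilling, R.\,L. and Schnurr, A.: The symbol associated with the solution of a stochastic differential equation. \emph{Electron.\ J.\ Probab.} \textbf{15} (2010), 1369--1393.

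\bibitem{SV}
Stroock, D.\,W. and Varadhan, S.\,R.\,S.: \emph{Multidimensional Diffusion Processes}. Springer, Berlin 1979.

\bibitem{sun}
Sun, W.: Hunt's hypothesis for subordinators between two powers and for independent sums. Preprint, arXiv:2612.04954 (2026).

\bibitem{tsuchiya}
Tsuchiya, M.: L\'evy measure with generalized polar decomposition and the associated SDE with jumps. \emph{Stochastics Stochastics Rep.} \textbf{38} (1992), 95--117.

\end{thebibliography}
\end{document}
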